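\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,dsfont}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathds{1}}
\def\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of Fuglede's conjecture for convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$ be a convex polytope such that $L^2(\Omega)$ has an orthogonal basis of exponentials. Then $\Omega$ tiles the space by translations, as was shown by Greenfeld and Lev for $d=3$, and by Lev and Matolcsi for every $d$. We give a short proof of this theorem in all dimensions. The only Fourier analysis in it is Parseval's equality. The central symmetry of $\Omega$ and of its facets, and the condition on the belts, are all deduced from one linear identity between the tangent cones of $\Omega$.
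\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A bounded measurable set $\Omega\subset\R^d$ of positive measure is \emph{spectral} if, for some countable set $\Lambda\subset\R^d$, the functions
\[
e_\lambda(x)=e^{2\pi i\dotprod{\lambda}{x}},\quad \lambda\in\Lambda,
\]
form an orthogonal basis in $L^2(\Omega)$. It \emph{tiles by translations} if some countable family of its translates covers almost every point of $\R^d$ exactly once. Fuglede \cite{Fug74} conjectured that the two properties are equivalent. This is false for general sets, as Tao \cite{Tao04} was the first to show, but it is true for convex ones.

A convex body which tiles also tiles along a lattice \cite{Ven54, McM80}, and is therefore spectral \cite{Fug74}. The converse was proved in the plane by Iosevich, Katz and Tao \cite{IKT03}, for convex polytopes in $\R^3$ by Greenfeld and Lev \cite{GL17}, and in general by Lev and Matolcsi \cite{LM22}. Our purpose is to give a simpler proof of the following result.

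\begin{thm}[\cite{GL17} for $d=3$; \cite{LM22}]\label{thmMain}
Every spectral convex polytope $\Omega\subset\R^d$ tiles the space by translations.
\end{thm}

\subsection{}
The proof in \cite{GL17} is a detailed study of the spectrum $\Lambda$ and of limits of its translates. The proof in \cite{LM22} verifies instead the conditions of the classical Venkov--McMullen theorem (Theorem \ref{thmVM} below). For a polytope it has three parts.

The first part shows that $\Omega$ ``weakly tiles'' its complement, by means of the autocorrelation and diffraction measures of $\Lambda$. The second is the central symmetry of $\Omega$ \cite{Kol00, KP02} and of its facets \cite{GL17}. The latter rests on asymptotic estimates for the Fourier transform of $\1_\Omega$, which are also needed in the later proofs \cite{KLM23, KLM25}. The third part shows that each belt has $4$ or $6$ facets, by an analysis of the weak tiling which occupies Sections 5 and 6 of \cite{LM22}.

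We follow this plan, which is due to Lev and Matolcsi, as is the notion of weak tiling. But each of the three parts is replaced by a short direct argument, and no earlier result on spectral sets or weak tilings is used.

The main point is to magnify the weak tiling about a point. However irregular the weak tiling is, what remains in the limit is a \emph{finite} identity: a combination of the indicator functions of the tangent cones of $\Omega$, with nonnegative weights, is equal to $1$. Averaging the weights gives both symmetry statements. The belt condition comes from evaluating the identity at three vectors: if a belt had eight or more facets, then five of the weights would have a sum which is at least $2$ and at most $1$.

\subsection{}
Several ingredients have precedents. The extension of a function beyond $\Omega$ by its Fourier series is used in \cite{GL17}, and amounts to the group of local translations that goes back to \cite{Fug74}. Chen, Liu and Zheng \cite[Lemma 3.1]{CLZ26} apply such a group to a localized function to obtain weak tilings of $\Z$, and our proof of Theorem \ref{thmWeak} is a continuous counterpart of this. One-sided limits at boundary points appear in recent work on Riesz bases \cite{OC26, CZ26}, and in \cite{CZ26} they give both symmetry statements through traces of operators. For multiple tilings, these statements were derived from Minkowski's theorem in \cite{GRS12}. Our treatment of belts is a weighted version of the classical study of the tiles around a face of codimension two \cite{McM80}.

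\subsection{}
Section \ref{secPrelim} states the two classical theorems that we use. We construct the weak tiling in Section \ref{secWeak} and derive the identity for the tangent cones in Section \ref{secCones}. Sections \ref{secSym} and \ref{secBelts} apply it to the symmetry and to the belts, and this completes the proof of Theorem \ref{thmMain}. Section \ref{secThree} is a supplement, which shows that for $d=3$ the Venkov--McMullen theorem can be avoided as well.

\section{Preliminaries}\label{secPrelim}

\subsection{Notation}
Throughout, $\Omega$ is a convex polytope in $\R^d$ with nonempty interior. We assume $d\ge2$, since the case $d=1$ is trivial. The faces of dimension $d-1$ and $d-2$ are called \emph{facets} and \emph{subfacets}. We count $\Omega$ as a face of itself, so that the relative interiors $G^\circ$ of the nonempty faces $G$ form a partition of $\Omega$. We write $|G|$ for the volume of $G$ in its own dimension, and $n_F$ for the outward unit normal on a facet $F$.

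A face $G$ is \emph{parallel} to a linear subspace $V$, written $G\parallel V$, if the affine hull of $G$ contains a translate of $V$. If also $\dim G=\dim V$, then $V$ is the \emph{direction} of $G$. On an affine subspace or on a face, ``almost every'' refers to the Lebesgue measure of the corresponding dimension (the counting measure in dimension zero).

\subsection{Two classical theorems}
The first is a criterion for central symmetry, see \cite[Section 18.2]{Gru07}.

\begin{thm}[Minkowski]\label{thmMink}
If every facet of a convex polytope has an opposite parallel facet of the same volume, then the polytope is centrally symmetric.
\end{thm}

Suppose that $\Omega$ and its facets are centrally symmetric. The \emph{belt} of a subfacet $G$ consists of the facets which contain a translate of $G$.

\begin{thm}[Venkov \cite{Ven54}, McMullen \cite{McM80}]\label{thmVM}
If $\Omega$ and all its facets are centrally symmetric, and every belt has $4$ or $6$ facets, then $\Omega$ tiles the space face-to-face by translations along a lattice.
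\end{thm}

\section{Spectral polytopes tile weakly}\label{secWeak}

We call a positive, locally finite Borel measure $\mu$ on $\R^d$ a \emph{weak tiling measure} for $\Omega$ if
\begin{equation}\label{eqWeak}
\mu(\{0\})\ge1,\qquad \mu(x-\Omega)=1\quad\text{for a.e. } x\in\R^d.
\end{equation}
In the language of \cite{LM22}, this says that $\Omega$ weakly tiles its complement with the positive measure $\mu-\delta_0$.

Such a measure is translation-bounded. Indeed, if $\Omega$ contains a ball of radius $2r$, then any ball of radius $r$ lies in $x-\Omega$ for a set of $x$ of positive measure, and so has mass at most $1$.

\begin{thm}[{\cite[Theorem 1.5]{LM22}}]\label{thmWeak}
If $\Omega$ is spectral, then it has a weak tiling measure.
\end{thm}

\begin{proof}
We may assume that $0$ is an interior point of $\Omega$. Let $\{e_\lambda\}_{\lambda\in\Lambda}$ be an orthogonal basis in $L^2(\Omega)$. For each large $k$ choose $f_k\in L^2(\Omega)$ of norm $1$ which vanishes outside the ball $\{|x|\le 1/k\}$, and expand it as $\sum c_k(\lambda)e_\lambda$.

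A translation multiplies each $e_\lambda$ by a constant of modulus $1$, so the $e_\lambda$ are orthogonal, with the same norms, on every translate of $\Omega$. Any bounded set is covered by finitely many of these translates. Hence the series converges in $L^2$ on bounded sets to a function $g_k$ on $\R^d$, such that $g_k=f_k$ on $\Omega$, and by Parseval's equality
\[
\int_{\Omega-x}|g_k(t)|^2\,dt=|\Omega|\sum_{\lambda\in\Lambda}|c_k(\lambda)|^2=1,\quad x\in\R^d.
\]
Thus the measures $d\mu_k(t)=|g_k(-t)|^2dt$ satisfy $\mu_k(x-\Omega)=1$ for all $x$. In particular they are uniformly bounded on each compact set, and a subsequence converges vaguely to a positive, locally finite measure $\mu$.

A closed ball about the origin has $\mu_k$-mass at least $1$ for all large $k$, and therefore has $\mu$-mass at least $1$. So $\mu(\{0\})\ge1$. Next, if $\varphi$ is continuous and compactly supported, then so is $\psi(t)=\int_{\Omega+t}\varphi$. By Fubini's theorem, along the subsequence,
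\[
\int\varphi(x)\,\mu(x-\Omega)\,dx=\int\psi\,d\mu=\lim\int\psi\,d\mu_k=\int\varphi(x)\,dx.
\]
This gives \eqref{eqWeak}.
\end{proof}

Spectrality will not be used again. In Sections \ref{secCones}--\ref{secThree} we assume only that $\Omega$ has a weak tiling measure $\mu$.

\section{Tangent cones and their weights}\label{secCones}

\subsection{}
To each face $G$ we attach its \emph{tangent cone} and its \emph{weight} at a point $x$,
\[
C_G=\{v\in\R^d:\dotprod{n_F}{v}\le0\text{ for all facets }F\supset G\},
\qquad w_G(x)=\mu(x-G^\circ).
\]
Thus $w_G(x)$ is the total mass of the translates $\Omega+t$ which contain $x$ in the relative interior of their face $G+t$. Note that $C_\Omega=\R^d$.

\begin{lem}\label{lemCones}
For every $x\in\R^d$ we have
\begin{equation}\label{eqCones}
\sum_G w_G(x)\,\1_{C_G}(v)=1\quad\text{for a.e. } v\in\R^d,
\end{equation}
where $G$ runs through all the faces of $\Omega$. In particular $w_G(x)\le1$.
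\end{lem}

\begin{proof}
By \eqref{eqWeak}, almost every $v$ satisfies
\[
\int\1_\Omega(x-t+v/k)\,d\mu(t)=1,\quad k=1,2,3,\dots
\]
As $k\to\infty$, the integrand tends to $\1_{C_G}(v)$ if $x-t\in G^\circ$, and to $0$ if $x-t\notin\Omega$. All the integrands vanish outside one bounded set, so \eqref{eqCones} follows by dominated convergence. The last assertion holds because $C_G$ has nonempty interior.
\end{proof}

\subsection{}
At a typical point of an affine subspace, only the faces parallel to it contribute. Given a linear subspace $V$, call a vector $v$ \emph{generic} (for $V$) if $\dotprod{n_F}{v}\ne0$ for every facet $F\parallel V$.

\begin{lem}\label{lemParallel}
Let $L$ be a translate of $V$. Then for almost every $x\in L$,
\begin{equation}\label{eqParallel}
\sum_{G\parallel V}w_G(x)\,\1_{C_G}(v)=1\quad\text{for every generic } v.
\end{equation}
\end{lem}

\begin{proof}
If $G$ is not parallel to $V$, then each translate of $G$ meets $L$ in a null subset of $L$. By Fubini's theorem $\int_L w_G=0$, so $w_G=0$ almost everywhere on $L$. Hence, for almost every $x\in L$, the sum in \eqref{eqParallel} equals $1$ for almost every $v$. It remains to note that this sum is constant in a neighborhood of any generic $v$.
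\end{proof}

\subsection{}
A linear relation between weights implies the same relation between volumes.

\begin{lem}\label{lemAverage}
Let $G_1,\dots,G_r$ be faces with the same direction $V$, and let $c_1,\dots,c_r$ be real numbers. If $\sum c_jw_{G_j}=0$ almost everywhere on each translate of $V$, then $\sum c_j|G_j|=0$.
\end{lem}

\begin{proof}
Let $X$ be the additive group generated by $V$ and the vertices of $\Omega$. It is a countable disjoint union of translates of $V$. Let $\sigma$ be the sum of the Lebesgue measures on these translates. For $\eps>0$ put
\[
M(\eps)=\int_X e^{-\eps|t|}\,d\mu(t),\qquad
I_j(\eps)=\int_X e^{-\eps|x|}\,w_{G_j}(x)\,d\sigma(x).
\]
We have $1\le M(\eps)<\infty$, since $\mu(\{0\})\ge1$ and $\mu$ is translation-bounded.

As $G_j\subset X$, the set $G_j+t$ lies in $X$ if $t\in X$, and is disjoint from $X$ otherwise. So Fubini's theorem gives
\[
I_j(\eps)=\int_X\int_{G_j}e^{-\eps|t+y|}\,d\sigma(y)\,d\mu(t).
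\]
With $R=\max_{y\in\Omega}|y|$, it follows that
\[
e^{-\eps R}\,|G_j|\le \frac{I_j(\eps)}{M(\eps)}\le e^{\eps R}\,|G_j|.
\]
By assumption $\sum c_jI_j(\eps)=0$. Divide by $M(\eps)$ and let $\eps\to0$.
\end{proof}

\section{The polytope and its facets are symmetric}\label{secSym}

In this section, a face which does not exist is given weight zero and volume zero. Relations between weights are understood to hold almost everywhere on each translate of $V$.

\begin{thm}\label{thmSym}
The polytope $\Omega$ is centrally symmetric.
\end{thm}

\begin{proof}
Let $F$ be a facet with direction $V$, and let $F'$ be the facet with normal $-n_F$, if there is one. The faces parallel to $V$ are $\Omega$, $F$ and $F'$. Taking $v=-n_F$ and $v=n_F$ in \eqref{eqParallel}, we get
\[
w_\Omega+w_F=1=w_\Omega+w_{F'}.
\]
So $w_F=w_{F'}$, and $|F|=|F'|$ by Lemma \ref{lemAverage}. Now apply Theorem \ref{thmMink}.
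\end{proof}

Condition \eqref{eqWeak} is not affected by translating $\Omega$, so from now on we assume that $\Omega=-\Omega$.

\begin{thm}\label{thmFacets}
Every facet of $\Omega$ is centrally symmetric.
\end{thm}

\begin{proof}
We may assume $d\ge3$. Let $F$ be a facet, let $A\subset F$ be a subfacet with direction $V$, and let $B$ be the other subfacet in $F$ with direction $V$, if there is one. The plane $V^\perp$ has an orthonormal basis $n_F,e$, where $e$ points from $A$ into $F$, and $-e$ points from $B$ into $F$. So the normal of the second facet containing $A$ has negative scalar product with $e$, while for $B$ this product is positive.

We compare \eqref{eqParallel} at the vectors $v_\pm=e\pm\delta n_F$, where $\delta>0$ is small. Among the facets parallel to $V$, only $F$ and $-F$ have normals orthogonal to $e$. Hence $v_\pm$ are generic, and a cone $C_G$ with $G\parallel V$ can distinguish between them only if $G$ lies in $F$ or in $-F$. These faces are $\pm F$, $\pm A$ and $\pm B$. Of the two vectors, $C_F$ and $C_A$ contain only $v_-$, the cones $C_{-F}$ and $C_{-B}$ contain only $v_+$, and $C_B$ and $C_{-A}$ contain neither. Therefore
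\[
w_F+w_A=w_{-F}+w_{-B}.
\]
The same comparison at $-e\pm\delta n_F$ gives
\[
w_F+w_B=w_{-F}+w_{-A}.
\]
Subtracting, we obtain $w_A+w_{-A}=w_B+w_{-B}$. By Lemma \ref{lemAverage} we have $2|A|=2|B|$, so Theorem \ref{thmMink} applies to $F$.
\end{proof}

\section{Belts have four or six facets}\label{secBelts}

\subsection{}
Fix a subfacet $G$, with direction $V$. The normals of the facets parallel to $V$ form a symmetric subset of the unit circle in the plane $V^\perp$. List them in cyclic order as $n_j$, $j\in\Z/2m\Z$, so that $n_{j+m}=-n_j$.

A subfacet with direction $V$ lies in exactly two facets, and their normals are consecutive in this list. Indeed, a vector strictly between the two normals is a positive combination of them. The scalar product with this vector is then maximal over $\Omega$ only on the subfacet, so the vector is not the normal of a facet.

In particular $m\ge2$, and we may assume that the two facets containing $G$ have normals $n_0$ and $n_1$. Put $P_j=\{v:\dotprod{n_j}{v}\ge0\}$, and consider the five cones
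\[
D_1=P_{-1}\cap P_0,\quad D_2=P_0,\quad D_3=P_0\cap P_1,\quad D_4=P_1,\quad D_5=P_1\cap P_2.
\]
Let $a_i=a_i(x)$ be the weight of the face whose tangent cone is $D_i$, or zero if there is no such face.

\begin{lem}\label{lemFive}
For almost every $x\in G$ we have
\begin{equation}\label{eqFive}
\sum_{i=1}^5a_i\,\1_{D_i}(v)=1\quad\text{for every generic } v\notin C_G,
\end{equation}
and consequently
\begin{equation}\label{eqTwo}
a_1+a_2\ge1,\qquad a_4+a_5\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in G^\circ$ satisfy \eqref{eqParallel}, and let $H\ne G$ be a face parallel to $V$ with $w_H(x)>0$. Since $w_G(x)\ge\mu(\{0\})\ge1$, the cones $C_G$ and $C_H$ have disjoint interiors. So there is a vector $n\ne0$ such that $\dotprod{n}{v}\le0$ on $C_G$ and $\dotprod{n}{v}\ge0$ on $C_H$.

The first inequality means that $n$ lies in the closed sector spanned by $n_0$ and $n_1$. The second one excludes $H=\Omega$, so $C_H$ has the form $P_j$ or $P_j\cap P_{j+1}$. Accordingly, it means that $n$ lies on the ray of $n_j$, or in the closed sector spanned by $n_j$ and $n_{j+1}$. This ray meets the first sector only for $j=0,1$, and this sector meets it only for $j=-1,0,1$ (the origin aside). Hence $C_H$ is one of the $D_i$, and \eqref{eqFive} follows.

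Now take a generic $u$ with $\dotprod{n_0}{u}>0>\dotprod{n_1}{u}$. Neither $u$ nor $-u$ belongs to $C_G$. Moreover $u\notin P_1$ and $-u\notin P_0$, so \eqref{eqFive} at $u$ and at $-u$ gives \eqref{eqTwo}.
\end{proof}

\begin{thm}\label{thmBelts}
The number $2m$ of facets parallel to $V$ is $4$ or $6$.
\end{thm}

\begin{proof}
Suppose that $m\ge4$. Then $n_{-1},n_0,n_1,n_2$ lie in an open half-plane, because $n_2$ comes before $n_{m-1}=-n_{-1}$. So some generic $v$ has positive scalar product with all four of them. This $v$ belongs to every $D_i$ and not to $C_G$. Then \eqref{eqFive} gives $a_1+\dots+a_5=1$, which contradicts \eqref{eqTwo}.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}
By Theorem \ref{thmWeak} the polytope $\Omega$ has a weak tiling measure. By Theorems \ref{thmSym} and \ref{thmFacets}, $\Omega$ and its facets are centrally symmetric, so opposite facets are translates of each other. Hence the belt of a subfacet $G$ consists of pairs of opposite facets. There are at least two pairs, since $G$ lies in two non-opposite facets, and at most three by Theorem \ref{thmBelts}. By Theorem \ref{thmVM}, $\Omega$ tiles by translations. \qed

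\section{A direct construction of the tiling in three dimensions}\label{secThree}

The proof of Theorem \ref{thmMain} is complete. Here we show that for $d=3$ its last step can be carried out without Theorem \ref{thmVM}, so that Minkowski's theorem is the only quoted result. As in \cite{GL17}, prisms are treated separately.

\subsection{}
Let $d=3$. For a facet $F$, let $\tau_F$ be twice the center of $F$, so that $F=\tau_F-F$ and $-F=F-\tau_F$. Say that an edge is of \emph{type $4$} or of \emph{type $6$} according to the number of facets parallel to it (Theorem \ref{thmBelts}).

\begin{lem}\label{lemAtom}
If a facet $F$ has two non-parallel edges of type $6$, then $\mu(\{\tau_F\})\ge1$.
\end{lem}

\begin{proof}
Write $\tau=\tau_F$. Let $G$ be an edge of $F$ of type $6$, and use the notation of Section \ref{secBelts} with $n_0=n_F$ and $m=3$. There is a generic vector in $P_0\cap P_1\cap P_2$, so \eqref{eqFive} gives $a_2+a_3+a_4+a_5\le1$. By \eqref{eqTwo} it follows that $a_2=0$ and $a_1\ge1$. The edges of $-F$ with direction $V$ are $-G$ and $G-\tau$. Since $C_{-G}=D_3$, the face with cone $D_1$ is $G-\tau$. Thus
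\[
\mu(x-G^\circ+\tau)\ge1\quad\text{for a.e. } x\in G.
\]

Let $G+z$ be the edge of $F$ opposite to $G$, and let $Q$ be the parallelogram spanned by these two edges. Almost every $y\in Q$ has the form $x+sz$, with $x$ as above and $0<s<1$. Since $G^\circ+sz\subset F^\circ$, the set $x-G^\circ+\tau$ is contained in $y-F^\circ+\tau=y+F^\circ$. It also lies on the line $\tau+V$. But $\mu(y+F^\circ)=w_{-F}(y)\le1$. So, for almost every $y\in Q$, the restriction of $\mu$ to $y+F^\circ$ is a probability measure carried by $\tau+V$.

The parallelogram $Q$ is a neighborhood in $F$ of the center of $F$. Hence one point $y$ serves for both of the given edges. The two corresponding lines meet only at $\tau$, and the lemma follows.
\end{proof}

\begin{lem}\label{lemPrism}
If some facet $F$ does not have two non-parallel edges of type $6$, then $\Omega$ is a prism.
\end{lem}

\begin{proof}
Let $G$ be an edge of $F$ of type $4$, and let $F_G$ be the second facet containing it. The facets parallel to $G$ are $\pm F$ and $\pm F_G$, so the edge of $F_G$ opposite to $G$ lies in $-F$. This edge is not $-G$, which lies in $-F_G$. Hence $G-\tau_F\subset F_G$.

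We claim that some edge $E$ of $\Omega$ meets two opposite facets. If $F$ has at least six sides, then it has two adjacent edges $G,G'$ of type $4$, with a common vertex $p$. The edge $E=F_G\cap F_{G'}$ then contains both $p\in F$ and $p-\tau_F\in-F$. Otherwise $F$ is a parallelogram with an edge $G$ of type $4$. Its opposite sides $G$ and $\tau_F-G$ lie in $F_G$ and $-F_G$ respectively, and we take $E$ to be one of the other two sides.

Thus $E$ joins the two boundary planes of a slab containing $\Omega$. Project $\Omega$ along $E$ onto a polygon. If a vertex of this polygon is the image of an edge which is a translate of $E$, then so are the neighboring vertices, by the symmetry of the facets. Hence this holds for all the vertices. By convexity, every line parallel to $E$ which meets $\Omega$ crosses the whole slab inside $\Omega$. So $\Omega$ is a prism.
\end{proof}

\subsection{}
If $\Omega$ is a prism, then by Theorems \ref{thmFacets} and \ref{thmBelts} its base is a parallelogram or a centrally symmetric hexagon. The base tiles the plane, so $\Omega$ tiles $\R^3$.

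Otherwise, by the two lemmas, \emph{every} weak tiling measure has mass at least $1$ at every $\tau_F$. Its translate by $-\tau_F$ is then again a weak tiling measure. Since $\tau_{-F}=-\tau_F$, it follows by induction that $\mu(\{t\})\ge1$ for all $t$ in the group $T$ generated by the vectors $\tau_F$. By \eqref{eqWeak}, the translates $\Omega+t$, $t\in T$, have disjoint interiors.

In particular these translates form a locally finite family, and their union $U$ is closed. Each facet $F+t$ is shared by $\Omega+t$ and $\Omega+t+\tau_F$, which lie on its two sides. So the boundary of $U$ is contained in the union of the edges of the translates. A locally finite union of segments does not disconnect $\R^3$, hence $U=\R^3$, and $\Omega$ tiles along $T$.

\section{Remarks}

\subsection{}
The proof of Theorem \ref{thmWeak} applies without change to any bounded measurable set with nonempty interior. By \cite[Theorem 4.1]{LM22}, a convex body which has a weak tiling measure is a polytope. With this one additional result, the argument above gives Fuglede's conjecture for all convex bodies.

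\subsection{}
Greenfeld and Lev also showed that a spectral convex polytope in $\R^3$ other than a prism has only one spectrum up to translation. We do not reprove this, since our argument discards the spectrum after Section \ref{secWeak}. Section \ref{secThree} gives a related statement: the only weak tiling measure of such a polytope is $\sum_{t\in T}\delta_t$.

\end{document}
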